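# Synchronization threshold for unstable multivariable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical discrete-time linear systems, possibly unstable, are coupled by a linear time-invariant protocol over a network whose nonzero Laplacian eigenvalues lie in a given interval or disc. An exact condition for synchronization is obtained for any number of inputs and outputs and any Jordan structure. It applies under full actuation, under relative state feedback, and more generally to minimum-phase systems of relative degree one. The same threshold is shown to govern individual large networks. A discrete-time question on matrix-weighted coupling left open by Tuna is also answered.

## 1 Introduction

In continuous time, unstable systems can often be synchronized by making the coupling strong. In discrete time strong coupling is itself destabilizing, and the network has to be good enough for the dynamics. Tuna [1] met this divide for arrays with a different output matrix on each edge: he handled unstable dynamics in continuous time and left the discrete-time case open.

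Even with a common output matrix, exact answers have been confined to scalar loops. Let $\rho(A)$ be the spectral radius of the system matrix, $M(A)$ the product of the moduli of its unstable eigenvalues, and $\kappa$ the ratio of the largest to the smallest nonzero Laplacian eigenvalue of an undirected graph. You and Xie [2] showed that single-input systems can be synchronized by a static gain exactly when $M(A)<(\kappa+1)/(\kappa-1)$. Dynamic protocols replace $\kappa$ by $\sqrt\kappa$ [3, 4]. For several inputs there are sufficient conditions of Riccati type [2, 5, 6], but we know of no exact condition.

The underlying difficulty is old. One has to stabilize a multivariable plant against an uncertain scalar gain. Tannenbaum [7] observed that this is an interpolation problem with a bound on the spectral radius instead of the norm, and such problems have no explicit solution in general [8].

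This paper solves the instance that arises in synchronization. We attach to a system with $m$ channels a *load* $\ell_m(A)$, and to a class of networks a *capacity* $g$. We prove that synchronization is possible if and only if $\ell_m(A)<g$. When each unstable eigenvalue has one Jordan block, the condition for undirected networks reads

$$\max\{\rho(A),\,M(A)^{1/m}\}<\frac{\sqrt\kappa+1}{\sqrt\kappa-1}.$$

The input and output matrices enter only through $m$. We then show that a protocol tailored to one large network does no better. For random $d$-regular graphs the threshold is $\ell_m(A)=\frac12\log(d-1)$. Finally, we supply the discrete-time theorem sought in [1].

Several ideas are borrowed. The conformal change of variable comes from gain margin theory [7, 9]. Turning a spectral bound into a norm bound by an analytic similarity is due to Bercovici, Foias and Tannenbaum [8]. Distributing instability among channels is a theme of [10, 11], where the channels are communication links. The step that makes our answer explicit uses the solution of Thompson's conjecture on singular values of products [12, 13].

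## 2 Motivation

Two examples suggest the form of the answer. In both, the nonzero Laplacian eigenvalues $\lambda$ satisfy $|\lambda-1|\le\delta$. For a scalar loop the condition would be $M(A)\delta<1$.

### 2.1 Three modes on two channels

Let $A$ be $a>1$ times the cyclic shift on $\mathbb R^3$, and let $C$ read the first two coordinates. With the gain $AC^\top$, the matrix to be stabilized is $A\,\mathrm{diag}(1-\lambda,1-\lambda,1)$. Its cube is $a^3(1-\lambda)^2I$, so $a^{3/2}\delta<1$ suffices.

Assigning each mode to one channel would put two modes on the same channel and require $a^2\delta<1$. The better figure $3/2$ is the norm of the sum of the projections onto three equally spaced lines in the plane.

### 2.2 Repeated modes

Let $A=\mathrm{diag}(a,a,b,b)$ with distinct $a,b>1$, and let there be three channels. Each eigenvalue needs a plane in the channel space, and two planes in three dimensions share a line. That line carries both modes. We shall see that the exact condition is $ab\,\delta<1$, which is stricter than either $\rho(A)\delta<1$ or $M(A)^{1/3}\delta<1$.

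## 3 Problem definition

Consider the real systems

$$x_i^+=Ax_i+Bu_i,\qquad y_i=\sum_{j=1}^q a_{ij}C(x_j-x_i),\qquad i=1,\dots,q,\tag{1}$$

with $x_i\in\mathbb R^n$ and weights $a_{ij}\ge0$ whose Laplacian is $L$. The case $B=I$ is the model of [1] with proportional output matrices and summed measurements. The case $C=I$ is the model of [2].

A *protocol* is a real system of any finite order,

$$\eta_i^+=F\eta_i+Gy_i,\qquad u_i=H\eta_i+Jy_i,\tag{2}$$

common to all $i$. It *synchronizes* the network if $x_i-x_j\to0$ and $\eta_i-\eta_j\to0$ for all $i,j$ and all initial conditions. Triangularizing $L$ shows that this holds exactly when

$$\Psi(\lambda)=\begin{bmatrix}A-\lambda BJC&BH\\-\lambda GC&F\end{bmatrix}$$

is Schur for the $q-1$ eigenvalues $\lambda$ of $L$ that remain after one zero is removed. With $\Phi(z)=C(zI-A)^{-1}B$ and $K(z)=J+H(zI-F)^{-1}G$, we have

$$\det(zI-\Psi(\lambda))=\det(zI-A)\det(zI-F)\det(I+\lambda\Phi K).\tag{3}$$

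Fix $0<\delta<1$. We study two classes of networks of arbitrary size. In each, those $q-1$ eigenvalues lie in a set $\Lambda$.

| Class | Weights | $\Lambda$ | $\alpha$ |
|---|---|---|---|
| undirected | $a_{ij}=a_{ji}$ | $[1-\delta,1+\delta]$ | $\delta/(1+\sqrt{1-\delta^2})$ |
| directed | arbitrary | $\{\lambda\in\mathbb C:\lvert\lambda-1\rvert\le\delta\}$ | $\delta$ |

Centering $\Lambda$ at $1$ is a normalization, since a scale factor can be absorbed in the protocol. The *capacity* of the class is $g=\log(1/\alpha)$. In the undirected case $e^g=(\sqrt\kappa+1)/(\sqrt\kappa-1)$ with $\kappa=(1+\delta)/(1-\delta)$.

For each eigenvalue $\mu\in\mathbb C$ of $A$ with $|\mu|\ge1$ and each *level* $j\ge1$, count the Jordan blocks of $\mu$ of size at least $j$. The nonzero counts $w$ give a list of pairs $(\mu_k,w_k)$, $k=1,\dots,N$. Put $h_k=\log|\mu_k|$. The *load of $A$ on $r$ channels* is

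$$\ell_r(A)=\min\Big\{\lambda_{\max}\Big(\sum_{k=1}^Nh_k\Pi_k\Big):\ \Pi_k\text{ an orthogonal projection of rank }w_k\text{ on }\mathbb C^r\Big\}.\tag{4}$$

It is $0$ if the list is empty and $+\infty$ if some $w_k>r$.

## 4 Synchronization under spectral bounds

The following is necessary for any $\Psi(\lambda)$ to be Schur.

**Assumption 1.** The pair $(A,B)$ is stabilizable and the pair $(C,A)$ is detectable.

Let $m$ be the rank of $\Phi$ as a rational matrix, and let

$$m_0=\min\Big\{\operatorname{rank}CB,\ \min_{|z|\ge1}\operatorname{rank}\begin{bmatrix}zI-A&B\\C&0\end{bmatrix}-n\Big\}\le m.$$

**Remark 1.** The equality $m_0=m$ says that the system has relative degree one and no zeros in $|z|\ge1$. If $B=I$ then $m_0=m=\operatorname{rank}C$. If $C=I$ then $m_0=m=\operatorname{rank}B$.

Write $\mathbb E=\{|z|\ge1\}\cup\{\infty\}$. Let $\mathcal S$ be the principal ideal domain of real rational functions without poles in $\mathbb E$. A *unit* is a square matrix over $\mathcal S$ that is invertible at every point of $\mathbb E$. We use three known facts.

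**(F1)** *Smith–McMillan form* [14, 15]. Under Assumption 1 there are units $V,W$ such that

$$\Phi=V\begin{bmatrix}\mathrm{diag}(\nu_1/d_1,\dots,\nu_m/d_m)&0\\0&0\end{bmatrix}W,$$

where $\nu_i,d_i\in\mathcal S$ are coprime, $\nu_i$ divides $\nu_{i+1}$, and $d_{i+1}$ divides $d_i$. The zeros of $d_i$ in $\mathbb E$ are eigenvalues of $A$. Each eigenvalue $\mu\in\mathbb E$ has at most $m$ Jordan blocks, and the order of $d_i$ at $\mu$ is the size of the $i$th largest one (zero if there is none). For $i\le m_0$ the function $z\nu_i$ is invertible in $\mathcal S$.

**(F2)** *Thompson's conjecture* ([12]; the real case is in [13]). For $\sigma_1,\dots,\sigma_N,\tau\in\mathbb R^r$ the following are equivalent.

- There are Hermitian matrices with eigenvalues $\sigma_k$ whose sum has eigenvalues $\tau$.
- There are complex matrices with singular values $e^{\sigma_k}$ whose product has singular values $e^\tau$.
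- There are real matrices with that same property.

**(F3)** *Matrix Fejér–Riesz theorem* [16]. A matrix trigonometric polynomial that is positive definite on the unit circle equals $U^*U$ there, for a matrix polynomial $U$ in $1/z$ that is invertible throughout $\mathbb E$.

The network class will enter through the polynomial

$$p(s)=\frac{1-s}{1-\alpha^2}\quad\text{(directed)},\qquad p(s)=\frac{(1+\alpha^2)(1-s)(1-\alpha^2s)}{(1-\alpha^2)^2}\quad\text{(undirected)}.$$

**Lemma 1.** *(i) A protocol synchronizes every network in the class if and only if $\Psi(\lambda)$ is Schur for all $\lambda\in\Lambda$.*

*(ii) The map $s\mapsto-s/p(s)$ takes the disc $|s|<e^g$ conformally onto the complement of $\Lambda$ in the Riemann sphere, with $0\mapsto0$ and $1\mapsto\infty$. In particular $s+\lambda p(s)\ne0$ for $|s|<e^g$ and $\lambda\in\Lambda$.*

**Proof.** (i) It suffices to realize each $\lambda\in\Lambda$ as an eigenvalue of a network in the class. In the undirected case take $q=2$ and $a_{12}=a_{21}=\lambda/2$.

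In the directed case write $\lambda=1-\varrho e^{\mathrm i\phi}$ with $0\le\varrho\le\delta$, and pick an integer $k_0$ with $1-1/k_0\ge\delta$. Let $c_0=1$ and $c_k=\varrho(k_0-|k|)/(k_0-1)$ for $0<|k|<k_0$. The function $f(\theta)=\sum c_ke^{\mathrm ik\theta}$ is a convex combination of $1$ and a Fejér kernel, so it is nonnegative. Take $q=2k_0$ and $a_{jl}=f(\phi+2\pi(j-l)/q)/q$. The Laplacian is circulant, with eigenvalues $1$ and $1-c_ke^{\mathrm ik\phi}$ for $|k|<k_0$. The index $k=0$ gives zero, $k=1$ gives $\lambda$, and all the others lie in $\Lambda$.

(ii) The Möbius map $w=\alpha(s-1)/(1-\alpha^2s)$ takes $|s|<1/\alpha$ onto the unit disc. Substitution shows that $-s/p(s)$ equals $1+\delta/w$ in the directed case. In the undirected case, where $\delta=2\alpha/(1+\alpha^2)$, it equals $1+\delta(w+1/w)/2$. ∎

The next two lemmas identify the load as the value of a spectral interpolation problem. The first is the obstruction.

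**Lemma 2.** *Let $S$ and $Y$ be $m\times m$ matrix functions holomorphic near $\mathbb E$, with $S=Y\,\mathrm{diag}(d_1,\dots,d_m)$. If $S(\infty)=I$ and $\rho(S(z))<e^g$ for $|z|=1$, then $\ell_m(A)<g$.*

**Proof.** We first pass to a norm bound. On the unit circle the series $Q=\sum_{j\ge0}\alpha^{2j}(S^j)^*S^j$ converges uniformly, and $Q-\alpha^2S^*QS=I$. Approximate $Q$ uniformly by a positive definite trigonometric polynomial $\tilde Q$ with $\alpha^2S^*\tilde QS<\tilde Q$. Factor $\tilde Q=U^*U$ by (F3). Then $\hat S=USU^{-1}$ satisfies $\hat S(\infty)=I$ and $\|\hat S\|<e^g$ on the circle.

Next we remove the zeros of $\hat S$. Entries of the list with $h_k=0$ do not affect (4), since $w_k\le m$, so we discard them. For the others put

$$b_k(z)=\frac{\bar\mu_k}{|\mu_k|}\,\frac{z-\mu_k}{\bar\mu_kz-1},\qquad\Delta_k=\mathrm{diag}(b_kI_{w_k},\,I_{m-w_k}).$$

Here $|b_k|=1$ on the circle and $b_k(\infty)=e^{-h_k}$. By (F1),

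$$\hat S=Y'\Delta_N\cdots\Delta_1U_0,$$

where $Y'$ is holomorphic near $\mathbb E$ and $U_0=U^{-1}$.

Suppose $U_{k-1}$ is holomorphic and invertible on $\mathbb E$. Let $\Pi_k$ be the orthogonal projection onto the kernel of $(\Delta_kU_{k-1})(\mu_k)$, which has dimension $w_k$. Define

$$B_k=I-\Pi_k+b_k\Pi_k,\qquad U_k=\Delta_kU_{k-1}B_k^{-1}.$$

The simple pole at $\mu_k$ cancels, and $\det U_k=\det U_{k-1}$. Thus $U_k$ is again holomorphic and invertible on $\mathbb E$. After $N$ steps,

$$\hat S=Y'U_N\,B_N\cdots B_1.$$

The Blaschke–Potapov factors $B_k$ are unitary on the circle, so $\|Y'U_N\|<e^g$ there. By the maximum principle the same bound holds at infinity. Since $\hat S(\infty)=I$ and $B_k(\infty)=e^{-h_k\Pi_k}$, this says

$$\|e^{h_1\Pi_1}\cdots e^{h_N\Pi_N}\|<e^g.$$

By (F2) there are Hermitian matrices with the spectra of $h_k\Pi_k$ whose sum has largest eigenvalue below $g$. Each is $h_k$ times a projection of rank $w_k$. Hence $\ell_m(A)<g$. ∎

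**Lemma 3.** *Let $r\le m$ and $\ell_r(A)<g$. Then there are $S\in\mathcal S^{r\times r}$ and units $V_1,W_1$ such that*

$$S(\infty)=I,\qquad\sup_{\mathbb E}\|S\|<e^g,\qquad\mathrm{diag}(d_1,\dots,d_r)=V_1SW_1.$$

**Proof.** Let $A_u$ be the restriction of $A$ to its spectral subspace for $|\mu|\ge1$. If that subspace is zero, take $S=I$. Otherwise fix $t>1$ so close to $1$ that $\tilde A=tA_u$ satisfies $\ell_r(\tilde A)<g$. In this proof $(\mu_k,w_k)$ is the list of $\tilde A$, so all $h_k>0$, and the $\Pi_k$ attain the minimum in (4).

*Step 1: real building blocks.* Divide the list into groups. An entry with real $\mu_k$ forms a group alone. Any other entry is paired with the conjugate entry of the same level. Number the groups $\gamma=1,\dots,\bar\gamma$ so that those of one eigenvalue, or one conjugate pair, are consecutive and have increasing levels. Put $X_\gamma=\sum_{k\in\gamma}h_k\Pi_k$.

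For each group we construct a real matrix $R_\gamma$ with two properties:

- It is diagonalizable over $\mathbb C$, and its eigenvalues are the $\mu_k$, $k\in\gamma$, with multiplicities $w_k$.
- Its singular values are at least $1$, and those above $1$ are the exponentials of the positive eigenvalues of $X_\gamma$.

For a real entry $(\mu,w)$ take $R_\gamma=\mu I_w$. For a pair, write the two projections as $ZZ^*$ and $Z'Z'^*$ with isometries $Z,Z'$ of rank $w$. Let $c_1,\dots,c_w\in[0,1]$ be the singular values of $Z^*Z'$. The Gram matrix of $[Z\ Z']$ shows that the positive eigenvalues of $X_\gamma$ are the positive numbers among $h(1\pm c_i)$, where $h=\log|\mu|$. The matrix

$$\begin{bmatrix}\operatorname{Re}\mu&\theta\operatorname{Im}\mu\\-\theta^{-1}\operatorname{Im}\mu&\operatorname{Re}\mu\end{bmatrix}$$

has eigenvalues $\mu,\bar\mu$ and determinant $e^{2h}$. Its norm takes every value in $[e^h,\infty)$ as $\theta$ runs over $[1,\infty)$. Choose $\theta$ to give the singular values $e^{h(1\pm c_i)}$, and let $R_\gamma$ be the direct sum over $i$.

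*Step 2: a lossless cascade.* By (F2) there are real $r\times r$ matrices $K_\gamma$, with the singular values of $e^{-X_\gamma}$, such that $\|(K_{\bar\gamma}\cdots K_1)^{-1}\|<e^g$. The contractions $R_\gamma^{-\top}$ and $K_\gamma$ have the same singular values below $1$. They are therefore the two diagonal blocks of a real orthogonal matrix: in their singular bases, take a direct sum of plane rotations and an identity.

Regard this orthogonal matrix as a system with state matrix $R_\gamma^{-\top}$ and feedthrough $K_\gamma$. Connect these systems in series, starting with $\gamma=1$. The cascade has an orthogonal system matrix

$$O=\begin{bmatrix}O_{11}&O_{12}\\O_{21}&O_{22}\end{bmatrix},\qquad O_{22}=K_{\bar\gamma}\cdots K_1.$$

Here $O_{11}$ is block lower triangular with diagonal blocks $R_\gamma^{-\top}$, so it is Schur. The transfer function of $O$ is unitary on the circle. Hence

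$$S_\Xi(z)=I+O_{22}^{-1}O_{21}(zI-O_{11}-\Xi)^{-1}O_{12}$$

satisfies $\sup_{\mathbb E}\|S_\Xi\|<e^g$ for $\Xi=0$. For all small $\Xi$ this bound persists and $O_{11}+\Xi$ remains Schur. Comparing the leading blocks in $O^{-1}=O^\top$ gives

$$R:=O_{11}-O_{12}O_{22}^{-1}O_{21}=O_{11}^{-\top}.$$

Thus $R$ is block upper triangular with diagonal blocks $R_\gamma$.

*Step 3: the Jordan structure.* Let $\mathcal F$ be the affine space of real block upper triangular matrices with these diagonal blocks. Take $X\in\mathcal F$ and an eigenvalue $\mu$ whose levels have counts $w^{(1)},w^{(2)},\dots$. The leading blocks filter the generalized eigenspace of $\mu$, and $X$ acts as the scalar $\mu$ on successive quotients of these dimensions. Therefore

$$\dim\ker(X-\mu I)^j\ge w^{(1)}+\dots+w^{(j)}=\dim\ker(\tilde A-\mu I)^j.$$

The space $\mathcal F$ contains a matrix similar to $\tilde A$. To obtain one, use a basis adapted to the kernels of $f(\tilde A)^j$, where $f$ runs over the irreducible real factors of the characteristic polynomial. Ranks are maximal outside a proper algebraic subset of $\mathcal F$. So equality holds above, for all $\mu$ and $j$, on a dense subset. We can thus choose an arbitrarily small real $\Xi$ with $R+\Xi$ similar to $\tilde A$.

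*Step 4: the Smith form.* Put $S(z)=S_\Xi(tz)$. It has the first two required properties. Both diagonal blocks of

$$\begin{bmatrix}I-(O_{11}+\Xi)/(tz)&-O_{12}/(tz)\\O_{22}^{-1}O_{21}&I\end{bmatrix}$$

are units. The two Schur complements are $S$ and $I-(R+\Xi)/(tz)$, and the latter is similar to $I-A_u/z$. Hence $S$ and $I-A_u/z$ have the same nontrivial invariant factors over $\mathcal S$. Their orders at each point of $\mathbb E$ are the Jordan block sizes of $A_u$. By (F1), $S$ is equivalent to $\mathrm{diag}(d_1,\dots,d_r)$. ∎

We can now construct the protocol and state the main result.

**Algorithm 1.** Suppose $\ell_{m_0}(A)<g$. If $A$ is Schur, take the zero static gain. Otherwise compute the form (F1), and obtain $S,V_1,W_1$ from Lemma 3 with $r=m_0$. Set

$$K_1=\mathrm{diag}(\nu_1,\dots,\nu_{m_0})^{-1}\,V_1\,p(S)\,W_1,\qquad K=W^{-1}\begin{bmatrix}K_1&0\\0&0\end{bmatrix}V^{-1}.$$

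Let (2) be a minimal realization of $K$.

**Theorem 1.** *Consider the systems (1) under Assumption 1, and either class of networks.*

*(a) If $\ell_{m_0}(A)<g$, then Algorithm 1 gives a stable protocol that synchronizes every network in the class.*

*(b) If some protocol synchronizes every network in the class, then $\ell_m(A)<g$.*

*In particular, when $m_0=m$, synchronization is possible if and only if $\ell_m(A)<g$.*

**Proof.** (a) We may assume $A$ is not Schur. Since $S(\infty)=I$ and $p(1)=0$, the matrix $zp(S)$ has entries in $\mathcal S$. So do the functions $1/(z\nu_i)$ for $i\le m_0$. Hence $K$ is proper and stable, and $F$ is Schur. By construction,

$$\det(I+\lambda\Phi K)=\frac{\det(S+\lambda p(S))}{\det S}.$$

The load is finite, so no eigenvalue in $\mathbb E$ has more than $m_0$ Jordan blocks. Thus $\det S$ and $\det(zI-A)$ have the same zeros in $|z|\ge1$, with multiplicity, and these cancel in (3).

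For $z\in\mathbb E$, each eigenvalue $s$ of $S(z)$ satisfies $|s|<e^g$. By Lemma 1(ii), $S+\lambda p(S)$ is nonsingular on $\mathbb E$ for every $\lambda\in\Lambda$. Hence $\Psi(\lambda)$ is Schur.

(b) By Lemma 1(i), $\Psi(\lambda)$ is Schur on $\Lambda$, and in particular at $\lambda=1$. So $T=\Phi K(I+\Phi K)^{-1}$ and $(I-T)\Phi$, being closed-loop transfer functions, have entries in $\mathcal S$. Also $T(\infty)=0$.

By (F1), only the first $m$ rows of $V^{-1}TV$ can be nonzero. Let $T_1$ be its leading $m\times m$ block. From (3),

$$\det(I+(\lambda-1)T_1)=\frac{\det(zI-\Psi(\lambda))}{\det(zI-\Psi(1))}.$$

For $z\in\mathbb E$, the eigenvalues of $T_1(z)$ therefore lie in the open set

$$\Omega=\{\tau\in\mathbb C:\ 1+(\lambda-1)\tau\ne0\text{ for all }\lambda\in\Lambda\}.$$

The leading block of $V^{-1}(I-T)\Phi W^{-1}$ is $(I-T_1)\,\mathrm{diag}(\nu_i/d_i)$, and it has entries in $\mathcal S$. By coprimeness, $I-T_1=Y_1\,\mathrm{diag}(d_i)$ with $Y_1\in\mathcal S^{m\times m}$.

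Let $\varphi$ be the inverse of the map in Lemma 1(ii), and put $\chi(\tau)=\varphi(1-1/\tau)$. This function is holomorphic on $\Omega$, with $|\chi|<e^g$, $\chi(0)=1$ and $\chi(1)=0$. Write $\chi(\tau)=\chi_1(\tau)(1-\tau)$. The holomorphic functional calculus gives

$$S:=\chi(T_1)=\chi_1(T_1)\,Y_1\,\mathrm{diag}(d_i),$$

holomorphic near $\mathbb E$, with $S(\infty)=I$ and $\rho(S)<e^g$. Lemma 2 yields $\ell_m(A)<g$. ∎

The load is easy to evaluate in the generic case.

**Corollary 1.** *Under Assumption 1, suppose $m_0=m\ge1$ and each eigenvalue of $A$ with $|\mu|\ge1$ has one Jordan block. A protocol synchronizing the class exists if and only if*

$$\max\{\rho(A),\,M(A)^{1/m}\}<e^g.$$

**Proof.** All $w_k$ equal $1$. Let $\beta=\max\{\max_kh_k,\ \sum_kh_k/m\}$. We show $\ell_m(A)=\beta$, and may assume $\beta>0$. Single terms and the trace in (4) give $\ell_m(A)\ge\beta$.

For the reverse inequality, take the vector $(\beta,\dots,\beta,\beta',0,\dots,0)\in\mathbb R^N$ with $0\le\beta'<\beta$ and sum $\sum h_k$. It majorizes $(h_k)$ and has at most $m$ nonzero entries. By the Schur–Horn theorem [17], it is the spectrum of a symmetric matrix with diagonal $(h_k)$. That matrix is the Gram matrix of vectors $v_k\in\mathbb R^m$ with $\|v_k\|^2=h_k$. Then $\sum v_kv_k^\top$ is admissible in (4) and has norm at most $\beta$. ∎

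Some protocols, as in [6], also exchange internal variables. To model this, give each system $r$ registers $\omega_i^+=v_i\in\mathbb R^r$, with $v_i$ chosen by the protocol. Append $\sum_ja_{ij}(\omega_j-\omega_i)$ to $y_i$.

**Corollary 2.** *Under Assumption 1 alone, the class can be synchronized with finitely many registers if and only if $\rho(A)<e^g$.*

**Proof.** The registers replace $\Phi$ by $\Phi\oplus z^{-1}I_r$. They raise both $m$ and $m_0$ by $r$ and add no unstable eigenvalue. The load is always at least $\max\{0,\log\rho(A)\}$. It equals this value on $n$ or more channels, because the $\Pi_k$ can then have mutually orthogonal ranges. Apply Theorem 1. ∎

## 5 Synchronization on a single network

Theorem 1(b) concerns a protocol that serves a whole class. One might hope to beat the threshold with a protocol of high order designed for one known graph. We show that this fails once the spectrum is dense enough. Call a set *$\varepsilon$-dense* if it has a point within $\varepsilon$ of every point of $\Lambda$.

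We use the Zalcman–Brody rescaling lemma [18]. If a sequence of holomorphic maps $f_k$ from the unit disc to $\mathbb{CP}^m$ is not a normal family, then there are $\zeta_k$ and $\varrho_k\to0$ such that a subsequence of $f_k(\zeta_k+\varrho_kw)$ converges locally uniformly to a nonconstant holomorphic map $\mathbb C\to\mathbb{CP}^m$.

**Lemma 4.** *For each $m\ge1$ and $0<r<1$ there is $\varepsilon>0$ with the following property. Let $f(\zeta,\lambda)$ be a polynomial of degree at most $m$ in $\lambda$, with $f(0,\lambda)\equiv1$. Suppose $f\ne0$ for all $|\zeta|<1$ and all $\lambda$ in an $\varepsilon$-dense set. Then $f\ne0$ for all $|\zeta|\le r$ and $\lambda\in\Lambda$.*

**Proof.** Otherwise take counterexamples $f_k$ with $1/k$-dense sets $\Sigma_k$. View $\zeta\mapsto f_k(\zeta,\cdot)$ as a holomorphic map from the unit disc to the projective space of polynomials of degree at most $m$. Let $\mathcal H_\lambda$ be the hyperplane of polynomials vanishing at $\lambda$.

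Consider any locally uniform limit of these maps, rescaled or not. For each $\lambda\in\Lambda$, the limit either omits $\mathcal H_\lambda$ or lies in it. To see this, normalize locally by a nonvanishing coefficient, evaluate at points of $\Sigma_k$ tending to $\lambda$, and apply Hurwitz's theorem.

Suppose the family is not normal, and let $f_\infty$ be a nonconstant rescaled limit. Choose a nondegenerate real segment in $\Lambda$ containing no root of $f_\infty(0)$. Then no $f_\infty(w)$ has a root in that segment. Make a Möbius change of $\lambda$ sending a point of the segment to infinity. Now $f_\infty(w)$ is a monic polynomial of degree $m$ with entire coefficients.

Let $\psi$ map the complement of the transformed segment conformally onto the unit disc. The power sums of $\psi$ over the roots of $f_\infty(w)$ are bounded entire functions of $w$, hence constant. So the roots are constant, a contradiction.

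The family is therefore normal. A subsequential limit on the unit disc takes the value $[1]$ at $\zeta=0$, so it omits every $\mathcal H_\lambda$ with $\lambda\in\Lambda$. The union of these hyperplanes is compact. Far enough along the subsequence, $f_k$ therefore omits it on $|\zeta|\le r$. This contradicts the choice of $f_k$. ∎

**Theorem 2.** *Consider the systems (1) under Assumption 1, with $\ell_m(A)>g$. There is $\varepsilon>0$, depending only on $(A,B,C)$ and $\Lambda$, such that no protocol of any order synchronizes any network whose nonzero Laplacian eigenvalues are $\varepsilon$-dense.*

**Proof.** By (F1) the load is finite, and $\ell_m(rA)\to\ell_m(A)$ as $r\uparrow1$. Fix $r<1$ with $\ell_m(rA)>g$, and take $\varepsilon$ from Lemma 4.

Suppose a protocol synchronizes such a network. By (3), $f(\zeta,\lambda)=\det(I-\zeta\Psi(\lambda))$ has degree at most $m$ in $\lambda$, so Lemma 4 applies. It shows that $r\Psi(\lambda)$ is Schur for all $\lambda\in\Lambda$. But $r\Psi(\lambda)$ is the closed-loop matrix of the system $(rA,rB,C)$ under the protocol $(rF,rG,H,J)$. That system satisfies Assumption 1 and has rank $m$. Theorem 1(b) gives $\ell_m(rA)<g$, a contradiction. ∎

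**Corollary 3.** *Under Assumption 1, let $m_0=m$. Let the network be a uniformly random $d$-regular graph on $q$ vertices, with $d\ge3$ and weights $1/d$. As $q\to\infty$, the following hold with probability tending to one.*

- *If $\ell_m(A)<\frac12\log(d-1)$, one fixed protocol synchronizes the network.*
- *If $\ell_m(A)>\frac12\log(d-1)$, no protocol does, even one chosen after seeing the graph.*

**Proof.** For $\delta=2\sqrt{d-1}/d$ the undirected capacity is $\frac12\log(d-1)$. With probability tending to one, the nontrivial eigenvalues lie in any given neighborhood of $[1-\delta,1+\delta]$, by Friedman's theorem [19]. They are also $\varepsilon$-dense in this interval for any given $\varepsilon$, by McKay's theorem [20]. Apply Theorem 1(a) with a slightly larger $\delta$ for the first claim, and Theorem 2 for the second. ∎

## 6 Synchronization under CL-detectability

We return to the matrix-weighted arrays of [1]:

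$$x_i^+=Ax_i+\sum_{j=1}^qG_{ij}C_{ij}(x_j-x_i).\tag{5}$$

Here $\{i,j\}$ is an edge when $C_{ij}\ne0$. The third condition below is what [1] calls CL-detectability.

**Assumption 2.** The graph is connected, $C_{ij}=C_{ji}$, and some $P=P^\top>0$ satisfies $A^\top PA-P<C_{ij}^\top C_{ij}$ on every edge.

Let $\Gamma$ be $1/q$ times the unweighted Laplacian. Its nonzero eigenvalues lie in $[\lambda_2(\Gamma),1]$. Let $\|\cdot\|_P$ be the operator norm induced by $x^\top Px$. The next result is the discrete-time counterpart of [1, Theorem 1].

**Theorem 3.** *Under Assumption 2, let*

$$G_{ij}=q^{-1}A(P+C_{ij}^\top C_{ij})^{-1}C_{ij}^\top,\qquad A_{ij}=A-qG_{ij}C_{ij}.$$

*Put $\varepsilon=1-\max_{\rm edges}\|A_{ij}\|_P$ and $\sigma=\|A\|_P-1$. Then $\varepsilon>0$, and the systems (5) synchronize if*

$$\varepsilon>(\lambda_2(\Gamma)^{-1}-1)\,\sigma.$$

*In particular, they always synchronize on the complete graph.*

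**Proof.** On an edge put $Q=P+C_{ij}^\top C_{ij}$. Then $A_{ij}=AQ^{-1}P$, and

$$A_{ij}^\top PA_{ij}<PQ^{-1}P\le P.$$

So $\varepsilon>0$. Off the edges, $A_{ij}=A$. Change coordinates so that $P=I$.

By symmetry the average state obeys $\bar x^+=A\bar x$. The deviations $\xi_i=x_i-\bar x$ therefore obey

$$\xi_i^+=q^{-1}\sum_jA_{ij}(\xi_i-\xi_j).$$

Let $c_{ij}$ be $1-\varepsilon$ on edges and $1+\sigma$ elsewhere, and define $E(v)=q^{-1}\sum_{i<j}c_{ij}\|v_i-v_j\|^2$. The Cauchy–Schwarz inequality gives

$$\|\xi^+\|^2=q^{-1}\sum_{i<j}(\xi_i^+-\xi_j^+)^\top A_{ij}(\xi_i-\xi_j)\le\sqrt{E(\xi^+)E(\xi)}.$$

On vectors with zero average, $E$ is the quadratic form of $[(1-\varepsilon)\Gamma+(1+\sigma)(I-\Gamma)]\otimes I$. Its eigenvalues there are $1-\varepsilon\lambda+\sigma(1-\lambda)$, with $\lambda\in[\lambda_2(\Gamma),1]$. This affine function of $\lambda$ is below $1$ at both endpoints. Hence $\|\xi^+\|\le\theta\|\xi\|$ for some $\theta<1$. ∎

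## 7 Notes

Can the density hypothesis be removed from Theorem 2? It cannot. Several channels can exploit a spectrum with few distinct values.

**Example 1.** Let $B=C=I_2$ and

$$A=\begin{bmatrix}0&1\\b&0\end{bmatrix},\qquad J=\begin{bmatrix}0&1\\b/q&0\end{bmatrix}.$$

The star on $q\ge3$ vertices with unit weights has the nonzero Laplacian eigenvalues $1$ and $q$. The matrix $A-\lambda J$ is nilpotent at both. So the static gain $J$ synchronizes this network however large $b$ and $\kappa=q$ are. Thus the eigenratio criterion of [2] for a given graph has no analogue for every multi-input system and every graph. It extends to classes of graphs and to graphs with dense spectrum.

Are dynamic protocols needed in Theorem 1? In general they are. For $x_i^+=ax_i+u_i$ on the undirected class, a static gain requires $|a|\delta<1$, while Theorem 1 requires only $|a|\alpha<1$. Theorem 1(b) and Theorem 2 apply to static gains, but the exact static threshold for several inputs is not determined here.

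Two other limits should be stated. When $m_0<m$, Theorem 1 only places the threshold between $\ell_m(A)$ and $\ell_{m_0}(A)$. Its exact value then depends on zeros and delays, already for scalar loops [4]. For edge-dependent output matrices, Theorem 3 gives a sufficient condition only.
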